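\documentclass[journal,onecolumn,a4paper]{IEEEtran}
\usepackage{amsmath,amsthm,amssymb}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Keep}{\mathsf{Keep}}
\newcommand{\Loss}{\mathsf{Loss}}
\newcommand{\LL}{\mathcal{L}}

\begin{document}
\title{$I(X;Y)$ vs. $I(X;f(Y))$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Replacing an observation $Y$ by a function $f(Y)$ can only reduce its mutual
information with $X$. We study the size of this reduction when $f$ is the best
function with $m$ values. We determine both the information that can always be
kept and the information that may have to be lost. The bounds are tight within
universal constant factors, simultaneously for every alphabet size $n$ of $X$,
every $m$, and every value of $I(X;Y)$. This settles, up to such factors, the
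information-distillation problem of Bhatt, Nazer, Ordentlich and Polyanskiy,
who solved the binary case. It also closes the polynomial gap in $n$ between
the known bounds on the cost of degrading a channel. Along the way we show
that, for each distribution of $X$ with no mass above $1/2$, the largest loss
is given by a water-filling formula.
\end{abstract}

\section{The Problem}
Let $X$ be a random variable (r.v.) with at most $n$ values, and let $Y$ be an
arbitrary r.v.\ jointly distributed with it. The data processing inequality
\cite{CT} says that $I(X;f(Y))\le I(X;Y)$ for every function $f$. Our aim is to
reverse this inequality for the best $f$ with a prescribed number $m\ge2$ of
values. Set
\[
I_m(X;Y)=\sup\{I(X;f(Y)):\ f \text{ takes at most $m$ values}\}.
\]
When $Y=X$ this is the largest entropy of an $m$-valued function of $X$.
Cicalese, Gargano and Vaccaro \cite{CGV} determined it within $0.0861$ bits,
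and pointed out that it is the noiseless case of the channel quantization
problem of \cite{KY}. Here we allow any channel. For $0<\beta\le\ln n$ we want
to find
\begin{align}
\Keep(n,m,\beta)&=\inf\{I_m(X;Y):\ I(X;Y)\ge\beta\},\label{eq:keep}\\
\Loss(n,m,\beta)&=\sup\{I(X;Y)-I_m(X;Y):\ I(X;Y)\le\beta\},\label{eq:loss}
\end{align}
where $(X,Y)$ ranges over all pairs as above.\footnote{Information is measured
in nats. We write $a\lesssim b$ if $a\le Cb$ for a \emph{universal} constant
$C$, and $a\asymp b$ if $a\lesssim b\lesssim a$. The constants in $O(\cdot)$
are universal too. Finally, $a^+=\max\{a,0\}$ and $\ln^+a=(\ln a)^+$.}
The quantity (\ref{eq:keep}) was introduced in \cite{BNOP}. For $\beta=\ln n$,
the quantity (\ref{eq:loss}) is the degrading cost studied in \cite{Tal,KT}.

\section{The Results}
Given $n$, $m$ and $\beta$, define
\begin{equation}\label{eq:par}
N=1+\ln^+\frac1\beta,\qquad
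\rho=\min\Bigl\{1,\frac{\ln(1+m/N)}{n}\Bigr\},\qquad
\sigma=\frac{\ln n}{\ln(e+\rho n/\ln n)},\qquad
\gamma=\Bigl(1+\frac mN\Bigr)^{-\frac{2}{n-1}}.
\end{equation}
The next two theorems answer (\ref{eq:keep}) and (\ref{eq:loss}).

\begin{theorem}\label{th:keep}
For all $n\ge2$, $m\ge2$ and $0<\beta\le\ln n$,
\begin{equation}\label{eq:main}
\Keep(n,m,\beta)\asymp\sigma\ln\Bigl(1+\frac{\rho\,(e^\beta-1)}{\sigma}\Bigr).
\end{equation}
In particular, $\Keep(n,m,\beta)\asymp\rho\beta$ when $\beta\le1$.
\end{theorem}

\begin{theorem}\label{th:loss}
For all $n\ge2$, $m\ge2$ and $0<\beta\le\ln n$,
\[
\Loss(n,m,\beta)\asymp\min\Bigl\{\gamma\beta,\ \ln\frac1{1-\gamma}\Bigr\}.
\]
\end{theorem}

In both theorems the extremal order is reached with $X$ uniform. Since
$\rho\asymp1-\gamma$, the case $\beta\le1$ has a simple reading: the fraction
of information kept is of order $1-\gamma$, and the fraction lost is of order
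$\gamma$. Now $\gamma$ is the normalized distortion-rate function of a white
Gaussian vector of dimension $n-1$, at rate $\ln(1+m/N)$. So the worst channel
behaves like $N$ such vectors competing for the $m$ values of $f$. For
$\beta>1$ the guaranteed information grows \emph{exponentially} in $\beta$
until it reaches $\sigma$, and then linearly, with slope of order $\sigma$. At
$\beta=\ln n$ it is of order $\ln\min\{m,n\}$, in agreement with \cite{CGV}.

The case $n=2$ of Theorem \ref{th:keep} is due to \cite{BNOP}; see \cite{PJL}
for related binary results with other divergences. Further comparisons are made
in Section \ref{app}. We have not tried to optimize the universal constants,
and we do not determine them.

Computing $I_m(X;Y)$ is NP-hard, even for $Y=X$ \cite{CGV}. The guarantee
(\ref{eq:main}), however, is met by a simple rule whose codebook does not
depend on the channel.

\begin{corollary}\label{cor}
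From $m$, $\beta$ and the distribution of $X$ alone, one can draw $m$ random
affine functions on $\mathbb R^n$ with the following property. Let
$I(X;Y)\ge\beta$, and let $f(y)$ be the index of the function that is largest
at the posterior distribution of $X$ given $Y=y$. Then the expected value of
$I(X;f(Y))$ is at least a universal constant times the right side of
{\rm(\ref{eq:main})}.
\end{corollary}

One ingredient of Theorem \ref{th:loss} is a bound that is tight for each
individual distribution of $X$. It is proved in the last part of Section
\ref{proofs}.

\begin{theorem}\label{th:water}
Let $X$ have distribution $p$, with $1/2\ge p_1\ge p_2\ge\dots\ge p_n>0$. For
$m\ge2$, define $\lambda_m>0$ by $\prod_{x=2}^n(1+p_x/\lambda_m)=m^2$. Then
\[
\sup_Y\ \bigl(I(X;Y)-I_m(X;Y)\bigr)\asymp
\sum_{x=2}^np_x\ln\Bigl(1+\frac{\lambda_m}{p_x}\Bigr).
\]
\end{theorem}

Thus a letter above the water level $\lambda_m$ costs about $\lambda_m$, and a
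letter far below it costs about $p_x\ln(\lambda_m/p_x)$. The hypothesis
$p_1\le1/2$ is used only for the upper bound.

\section{Some Applications}\label{app}
A receiver that quantizes the output of a very noisy channel needs to know how
many levels preserve most of $\beta=I(X;Y)$. For binary $X$, the authors of
\cite{BNOP} proved that $\Theta(\ln(1/\beta))$ levels are sufficient, and
sometimes necessary, to keep a constant fraction. For larger alphabets they
showed that roughly $(\ln(n/\beta))^{\eta(n-1)}$ levels keep a fraction $\eta$.
By Theorem \ref{th:loss}, for a universal $C$,
\[
\bigl\lceil N\,(C/\varepsilon)^{(n-1)/2}\bigr\rceil
\]
levels always keep a fraction $1-\varepsilon$. Hence the logarithm enters to
the \emph{first} power for every alphabet. Conversely, for small $\beta$, the
channel of Lemma \ref{lem:scales} below needs at least
$N((c/\varepsilon)^{(n-1)/2}-1)$ levels for the same task, and at least
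$N(e^{c\eta n}-1)$ levels to keep a fraction $\eta$. Here $c>0$ is universal.

In the construction of polar codes, one repeatedly replaces a channel by a
degraded channel with $m$ outputs \cite{TV}. For fixed $n$, the worst loss of
one such step is known to decay as $m^{-2/(n-1)}$. The coefficient is of order
$1/n$ in the lower bound of Tal \cite{Tal}, while it grows polynomially with
$n$ in the upper bounds of Kartowsky and Tal \cite{KT} and of Ordentlich and
Tal \cite{OT}. Theorem \ref{th:loss} gives
\[
\Loss(n,m,\ln n)\asymp\ln\frac1{1-m^{-2/(n-1)}}\asymp
\begin{cases}
\ln(1+n/\ln m)&\text{if }\ln m\le n,\\
m^{-2/(n-1)}&\text{if }\ln m\ge n.
\end{cases}
\]
So the true coefficient is bounded above and below independently of $n$. The
formula also covers the range where $m$ is less than exponential in $n$.

In information-theoretic clustering \cite{DMK,CL}, $X$ is a label, $Y$ is an
item, and $f$ groups the items into $m$ clusters. Theorem \ref{th:water} gives
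the worst-case price of using only $m$ clusters from the label frequencies
alone. For example, if $p_x$ is proportional to $x^{-3/2}$ and
$n\ge\max\{11,\ln m\}$, this price is of order $(\ln m)^{-1/2}$, however large
$n$ is.

The case $m=2$ describes a one-bit message, or a binary split of an attribute
in a decision tree. Theorem \ref{th:keep} becomes
\[
\Keep(n,2,\beta)\asymp\frac{e^\beta-1}{n\,(1+\ln^+(1/\beta))}.
\]
For large $n$, one bit is therefore guaranteed to carry a constant amount of
information exactly when $\beta\ge\ln n-O(1)$.

\section{The Proofs}\label{proofs}
We begin with some standard facts. Splitting a value of $X$ into two by an
independent coin changes neither $I(X;Y)$ nor any $I(X;f(Y))$. We may therefore
assume that $X$ takes the values $1,\dots,n$ with positive probabilities
$p_1,\dots,p_n$. We put $d=n-1$. Operations on vectors are coordinatewise, and
$\|\cdot\|$ is the Euclidean norm. A ball of radius $r\sqrt d$ in
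$\mathbb R^d$ has volume at most $(\sqrt{2\pi e}\,r)^d$.

For nonnegative vectors let $D(w\|q)=\sum_x\phi(w_x,q_x)$, where
$\phi(a,b)=a\ln(a/b)-a+b$. We have
\begin{equation}\label{eq:phi}
\max\Bigl\{(\sqrt a-\sqrt b)^2,\ \frac{(a-b)^2}{2\max\{a,b\}}\Bigr\}
\le\phi(a,b)\le\frac{(a-b)^2}{b},
\qquad\text{so}\quad \phi(a,b)\le4(\sqrt b-\sqrt a)^2\ \text{ if }a\le b.
\end{equation}
Let $W$ be the posterior vector, $W_x=P\{X=x\mid Y\}$. Then $\E W=p$ and
$I(X;Y)=\E D(W\|p)$. Any random probability vector with mean $p$ arises in this
way: let $Y$ be the randomness that generates $W$, and draw $X$ from $W$. For
$Z=f(Y)$,
\begin{equation}\label{eq:cent}
I(X;Z)=\E D(\E[W|Z]\,\|\,p),\qquad I(X;Y)-I(X;Z)=\E D(W\,\|\,\E[W|Z]).
\end{equation}
For any nonnegative vectors $q^1,\dots,q^m$, expanding $D$ gives the centroid
identity \cite{BMDG}
\[
\E D(W\|q^Z)=\E D(W\,\|\,\E[W|Z])+\E D(\E[W|Z]\,\|\,q^Z).
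\]
Letting $f$ select the nearest $q^i$, we obtain
\begin{equation}\label{eq:code}
I(X;Y)-I_m(X;Y)\le\E\min_iD(W\|q^i).
\end{equation}
Writing $q^i=pe^{v^i}$ with $v^i\in\mathbb R^n$, this reads
\begin{equation}\label{eq:gain}
I_m(X;Y)\ge\E\max_iG_W(v^i),\qquad\text{where}\quad
G_w(v)=\sum_x\bigl(w_xv_x-p_x(e^{v_x}-1)\bigr).
\end{equation}
The gain $G_w(v)$ is affine in $w$ and concave in $v$, and $G_w(0)=0$.

Denote the right side of (\ref{eq:main}) by $\Psi$. We have $\sigma\ge1/3$,
because $e+n/\ln n\le n^3$. Since $s\ln(1+y/s)$ increases with $s$,
\begin{equation}\label{eq:psi}
\tfrac13\ln\bigl(1+3\rho(e^\beta-1)\bigr)\le\Psi\le\rho(e^\beta-1).
\end{equation}
In particular, $\Psi\asymp\rho\beta$ for $\beta\le6$. Finally, let
$\LL=\{1,\frac12,\frac14,\dots\}$, the list ending at its first element that is
at most $\beta/2$. Then $|\LL|\le3N$.

\medskip
We first prove the lower bound in Theorem \ref{th:keep}. A small codebook
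cannot approximate the log-likelihood vector $\ln(w/p)$. It can, however,
contain a small multiple of a smoothed version of this vector, plus noise, and
concavity of $G_w$ separates the two effects. The codeword is located by
rejection sampling, as in channel simulation \cite{HJMR}.

\begin{lemma}\label{lem:select}
Let $\nu$ be a probability measure on $\mathbb R^n$, let $A\ge1$, and let $g$
be a bounded measurable function of probability vectors. Suppose that whenever
$g(w)>0$ there is a probability measure $\nu'\le A\nu$ with
$\int G_w\,d\nu'\ge g(w)$. Then
\[
I_m(X;Y)\ge\frac{m-1}{m-1+A}\,\E g(W).
\]
\end{lemma}
\begin{IEEEproof}
Draw $v^1,\dots,v^{m-1}$ independently from $\nu$, and put $v^m=0$. Fix $w$
with $g(w)>0$. For $i<m$, accept $v^i$ with probability
$A^{-1}(d\nu'/d\nu)(v^i)$. Some vector is accepted with probability
$1-(1-1/A)^{m-1}\ge(m-1)/(m-1+A)$, and then the first accepted vector has law
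$\nu'$. If none is accepted, use $v^m$. This shows that the mean of
$\max_iG_w(v^i)$ is at least $g(w)(m-1)/(m-1+A)$. The same is trivially true if
$g(w)\le0$. Now average over $W$ and apply (\ref{eq:gain}).
\end{IEEEproof}

\begin{lemma}\label{lem:noise}
Let $w$ be a probability vector, $v\in\mathbb R^n$ and $R>0$.

{\rm(a)} Let $\nu$ be the law of independent Gaussians with means $\mu_x$ and
variances $s_x^2\in(0,1/2]$. If $\sum_x(v_x-\mu_x)^2/s_x^2\le R$, there is a
probability measure $\nu'\le4e^R\nu$ with
$\int G_w\,d\nu'\ge\frac12G_w(2v)-2\sum_xp_xs_x^2$.

{\rm(b)} Let $\nu$ be the law of independent exponentials of mean $1/4$. If
$v\ge0$ and $4\sum_xv_x\le R$, there is a probability measure $\nu'\le e^R\nu$
with $\int G_w\,d\nu'\ge\frac12G_w(2v)-\frac14$.
\end{lemma}
\begin{IEEEproof}
In both cases $\nu'$ is the law of $v+\zeta$ for a suitable noise $\zeta$, and
we use $G_w(v+\zeta)\ge\frac12G_w(2v)+\frac12G_w(2\zeta)$.

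(a) Write $(v-\mu)/s=ru$, with $\|u\|=1$ and $0\le r\le\sqrt R$. Let $\xi$ be a
standard Gaussian vector in the hyperplane orthogonal to $u$, and let $U$ be
uniform on $[-1,1]$ and independent of $\xi$. Put $\zeta=s(Uu+\xi)$. The
density of $(r+U)u+\xi$ with respect to the standard Gaussian law is at most
$\frac12\sqrt{2\pi}\,e^{(r+1)^2/2}\le4e^R$. Hence $\nu'\le4e^R\nu$. Also
$\E\zeta_x=0$ and $\E e^{2\zeta_x}\le e^{2s_x^2}\le1+4s_x^2$, so
$\E G_w(2\zeta)\ge-4\sum_xp_xs_x^2$.

(b) Let $\zeta$ have law $\nu$. Then $\nu'\le\exp(4\sum_xv_x)\,\nu$. Since
$\E[2\zeta_x]=1/2$ and $\E e^{2\zeta_x}=2$, we get $\E G_w(2\zeta)=-1/2$.
\end{IEEEproof}

\begin{lemma}\label{lem:linear}
If $I(X;Y)\ge\beta$, then $I_m(X;Y)\gtrsim\rho\beta$.
\end{lemma}
\begin{IEEEproof}
Let $R=\min\{n,1+\ln(1+m/N)\}$ and $\varepsilon=R/(64n)$. For $\Delta\in\LL$
put $a=\Delta/(8n)$ and $p'=p+a$. Let $\nu_\Delta$ be the Gaussian law of Lemma
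\ref{lem:noise}(a) with
\[
\mu_x=\frac\varepsilon2\ln\frac{p'_x}{p_x},\qquad
s_x^2=\frac{\varepsilon a}{4p'_x}\le\frac14 .
\]
Let $\nu$ be the uniform mixture of the laws $\nu_\Delta$, so that
$\nu_\Delta\le3N\nu$.

Consider $w$ with $\delta=D(w\|p)\ge\beta/2$. Take the largest $\Delta\in\LL$
with $\Delta\le\delta$; then $\min\{\delta,2\}\le2\Delta$. Put
\[
q=\frac{w+p}2+a,\qquad v=\frac\varepsilon2\ln\frac qp .
\]
We have $q/p'\ge1/2$, and $\ln^2t\le8(\sqrt t-1)^2$ for $t\ge1/2$. Therefore
\[
\sum_xp'_x\ln^2\frac{q_x}{p'_x}\le8\bigl\|\sqrt q-\sqrt{p'}\bigr\|^2
\le8\Bigl\|\sqrt{\tfrac{w+p}2}-\sqrt p\Bigr\|^2
\le4\|\sqrt w-\sqrt p\|^2\le4\min\{\delta,2\}\le8\Delta .
\]
The second step holds because adding $a$ to two numbers brings their square
roots closer. The third is convexity of $w\mapsto\|\sqrt w-\sqrt p\|^2$, and
the fourth uses (\ref{eq:phi}). It follows that
$\sum_x(v_x-\mu_x)^2/s_x^2\le8\Delta\varepsilon/a=R$.

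Since $q\ge\sqrt{wp}$, we have $G_w(\ln(q/p))\ge\delta/2-na\ge3\delta/8$. By
concavity, $\frac12G_w(2v)\ge3\varepsilon\delta/16$. Moreover
$2\sum_xp_xs_x^2\le\varepsilon na/2\le\varepsilon\delta/16$. So Lemma
\ref{lem:noise}(a) lets us apply Lemma \ref{lem:select} with
$A=12Ne^R\lesssim m+N$, taking $g(w)=\varepsilon\delta/8$ if
$\delta\ge\beta/2$ and $g(w)=0$ otherwise. As
$\E g(W)\ge\varepsilon\beta/16$, we get
\[
I_m(X;Y)\gtrsim\frac{m}{m+N}\cdot\frac Rn\,\beta\ge\frac{\rho\beta}2 .
\]
For the last step, use $R\ge\rho n$ if $m\ge N$, and use $R\ge1$ and
$\rho n\le m/N$ if $m<N$.
\end{IEEEproof}

This proves $\Keep\gtrsim\Psi$ for $\beta\le6$. For larger $\beta$ we describe
only the large entries of the posterior, which are few.

\begin{lemma}\label{lem:large}
If $I(X;Y)\ge\beta\ge6$, then $I_m(X;Y)\gtrsim\Psi$.
\end{lemma}
\begin{IEEEproof}
Here $N=1$. Put $R=\rho n$, so that $e^R\le m+1\le3(m-1)$. For a probability
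vector $w$ let $\ell_x=\ln\bigl(w_x/(p_x+1/n)\bigr)$. Then $\ell_x\le\ln n$,
and when $w_x>0$ we have $\max\{p_x,1/n\}\le w_xe^{-\ell_x}$. For $w=W$,
\begin{equation}\label{eq:ell}
\E\sum_xW_x\ell_x=I(X;Y)-\sum_xp_x\ln\Bigl(1+\frac1{np_x}\Bigr)\ge\beta-1 .
\end{equation}
Suppose that $b$ and $\kappa>0$ satisfy
\begin{equation}\label{eq:cond}
b\ge2,\qquad\kappa\le\rho e^b,\qquad\kappa(\ln n-b)\le\ln n,
\end{equation}
and put $v_x=\frac\kappa4(\ell_x-b)^+$. If $\ell_x>b$, then
$\kappa(\ell_x-b)\le\ell_x$, because this linear inequality holds at both ends
of $[b,\ln n]$. For such $x$ we thus have
$p_xe^{2v_x}\le w_xe^{-\ell_x/2}\le w_x/2$. Using $e^t-1\le te^t$, we obtain
\[
G_w(2v)\ge\sum_x2v_x(w_x-p_xe^{2v_x})\ge\sum_xw_xv_x .
\]
For the same $x$ we also have $\kappa\le Rw_xe^{-(\ell_x-b)}$. Since $te^{-t}$
and $t^2e^{-t}$ are at most $1$ for $t\ge0$, it follows that
\[
4\sum_xv_x\le R,\qquad\sum_xv_x^2\le\kappa R/16 .
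\]
If $\kappa\le1$, apply Lemma \ref{lem:noise}(a) with $\mu=0$ and
$s_x^2=\kappa/16$. If $\kappa>1$, apply Lemma \ref{lem:noise}(b). In either
case the noise costs at most $\kappa/4$. So Lemma \ref{lem:select} applies with
$A=12(m-1)$ and $g(w)=\frac12\sum_xw_xv_x-\kappa/4$. By (\ref{eq:ell}),
\begin{equation}\label{eq:tangent}
I_m(X;Y)\ge\kappa(\beta-3-b)/104 .
\end{equation}

Now let $y=\rho e^\beta$, $\kappa=e^{-4}\min\{\sigma,y\}$ and
$b=\max\{2,\ln(\kappa/\rho)\}$. The first two conditions in (\ref{eq:cond}) are
clear. For the third, put $t=R/\ln n$ and $\tau=\ln(e+t)$, so that
$\sigma\tau=\ln n$. Then
\[
\kappa(\ln n-b)\le\kappa\ln(1+R/\kappa)\le e^{-4}\sigma\ln(1+e^4t\tau)
\le6e^{-4}\sigma\tau\le\ln n .
\]
With this choice, $\beta-3-b=\min\{\beta-5,\ 1+\ln^+(y/\sigma)\}$. Also
$1+\ln^+(y/\sigma)\le\beta+3\le9(\beta-5)$. Hence (\ref{eq:tangent}) gives
\[
I_m(X;Y)\gtrsim\min\{\sigma,y\}\bigl(1+\ln^+(y/\sigma)\bigr)
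\ge\sigma\ln(1+y/\sigma)\ge\Psi .
\]
\end{IEEEproof}

In Lemmas \ref{lem:linear} and \ref{lem:large}, the law $\nu$ depends only on
$p$, $m$ and $\beta$. The affine functions $w\mapsto G_w(v^i)$ drawn in Lemma
\ref{lem:select} therefore prove Corollary \ref{cor}.

\medskip
We turn to channels that are hard to quantize. Channels with the same input can
be \emph{mixed}: one of them is chosen independently of $X$, and the choice is
included in $Y$. Then $I(X;Y)$ is the average of the individual informations.
Conditioning on the choice shows that $I_m(X;Y)$ is at most the average of the
individual values of $I_m$.

Our first example, the \emph{list channel}, hides $X$ in a list of $s$ samples.

\begin{lemma}\label{lem:list}
Let $W$ be the empirical distribution of independent samples $X_1,\dots,X_s$
from a distribution $p$. Then $\E D(W\|p)\ge H(p)-\ln s$. For every r.v.\ $Z$,
\[
\E D(\E[W|Z]\,\|\,p)\le I(X_1,\dots,X_s;Z)/s .
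\]
In particular, for uniform $p$ and $Y=(X_1,\dots,X_s)$, we have
$I(X;Y)\ge\ln(n/s)$ and $I_m(X;Y)\le(\ln m)/s$.
\end{lemma}
\begin{IEEEproof}
The first claim holds because $\E D(W\|p)=H(p)-\E H(W)$ and $W$ has at most $s$
nonzero entries. Next, $\E[W|Z]$ is the average of the conditional laws of the
$X_i$. By convexity, the left side of the second claim is at most
$\frac1s\sum_iI(X_i;Z)$. By independence,
$\sum_iI(X_i;Z)\le I(X_1,\dots,X_s;Z)$.
\end{IEEEproof}

The second example spreads the information evenly over geometrically spaced
scales, as the binary example of \cite{BNOP} does. Here each scale is
$d$-dimensional.

\begin{lemma}\label{lem:scales}
For $\beta\le1/200$ there is a pair $(X,Y)$, with $X$ uniform and
$I(X;Y)=\beta$, such that for every $m\ge2$
\[
I_m(X;Y)\lesssim\rho\beta\qquad\text{and}\qquad
I(X;Y)-I_m(X;Y)\gtrsim\gamma\beta .
\]
\end{lemma}
\begin{IEEEproof}
Let $U=(U_1,\dots,U_d)$ be uniform on $[-\frac14,\frac14]^d$. Put $U_0=U_n=0$
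and $V_x=U_x-U_{x-1}$ for $1\le x\le n$. Then $\sum_xV_x=0$,
$|V_x|\le\frac12$, and $\frac1{48}\le\E V_x^2\le\frac1{24}$. Let
$k=\lfloor\log_4(1/(48\beta))\rfloor$, so that $k\ge1$ and $k\asymp N$.
Independently of $U$, let $J=j$ with probability $\theta4^j$ for $0\le j<k$, and
let $J=\infty$ otherwise. Define
\[
Y=(J,U),\qquad W=(1+2^{-J}V)/n .
\]
The information $I(X;Y)$ is proportional to $\theta$, and by (\ref{eq:phi}) it
lies between $\theta k/144$ and $\theta k/24$. Choose $\theta$ so that it
equals $\beta$. This is allowed, because
$\sum_{j<k}\theta4^j\le48\beta4^k\le1$. Note that $\theta k\asymp\beta$. Let
$Z=f(Y)$ take at most $m$ values.

\emph{The information kept.} The linear map $U\mapsto V$ has norm at most $2$.
By (\ref{eq:phi}) and (\ref{eq:cent}),
\begin{equation}\label{eq:cells}
I(X;Z)\le\frac4n\sum_z\frac{\|\E[2^{-J}U\mathbf 1_{Z=z}]\|^2}{P\{Z=z\}} .
\end{equation}
For a unit vector $u$ we have $\E e^{t\langle U,u\rangle}\le e^{t^2/4}$. If an
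event $F$ has probability $\alpha$, Jensen's inequality gives
$\E[\langle U,u\rangle|F]\le t/4+t^{-1}\ln(1/\alpha)$ for all $t>0$. Optimizing
over $t$ and $u$,
\[
\|\E[U\mathbf 1_F]\|\le\psi(\alpha):=\alpha\sqrt{\ln(e/\alpha)} .
\]
The function $\psi$ increases on $[0,1]$, and
$\psi(s\alpha)\le\sqrt2\,s^{3/4}\psi(\alpha)$ for $0\le s\le1$.

Fix $z$ and let $\alpha_z=\max_{j<k}P\{Z=z|J=j\}$. If $\alpha_z=0$, the term of
$z$ in (\ref{eq:cells}) vanishes. Otherwise define $T>0$ by
$T^2=P\{Z=z\}/(\theta\alpha_z)$. Then
$P\{Z=z|J=j\}\le\alpha_z\min\{1,(T/2^j)^2\}$. Summing two geometric series,
\[
\|\E[2^{-J}U\mathbf 1_{Z=z}]\|
\le\sqrt2\,\theta\,\psi(\alpha_z)\sum_j2^j\min\{1,(T/2^j)^{3/2}\}
\le8\,\theta\,T\psi(\alpha_z).
\]
So the term of $z$ in (\ref{eq:cells}) is at most
$64\,\theta\alpha_z\ln(e/\alpha_z)$. We have $\sum_z\alpha_z\le\min\{k,m\}$,
and $\alpha\ln(e/\alpha)$ is concave and increasing on $[0,1]$. Hence
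\[
I(X;Z)\lesssim\frac\theta n\min\{k,m\}\ln\frac{em}{\min\{k,m\}}
\lesssim\frac\beta n\ln\Bigl(1+\frac mN\Bigr).
\]
Together with $I(X;Z)\le\beta$, this is the first claim.

\emph{The information lost.} Let $V'$ and $c_z$ consist of the first $d$
coordinates of $V$ and of $n\E[W|Z=z]-1$, respectively. All entries of $W$ are
at most $3/(2n)$. By (\ref{eq:phi}) and (\ref{eq:cent}),
\begin{equation}\label{eq:far}
I(X;Y)-I(X;Z)\ge\frac\theta{3n}\sum_{j<k}\E\min_z\|V'-2^jc_z\|^2 .
\end{equation}
The map $U\mapsto V'$ has determinant $1$, so $V'$ has density at most $2^d$.
Thus $V'$ falls in any given ball of radius $r\sqrt d$ with probability at most
$(9r)^d$. In particular, $\|V'\|/\sqrt d\in[\frac1{36},\frac12]$ with
probability at least $3/4$.

Put $\eta=\frac1{72}(1+7m/k)^{-1/d}$. A point in this annulus can be within
$\eta\sqrt d$ of $2^jc_z$ only if $2^j\|c_z\|/\sqrt d\in[\frac1{72},1]$. For
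each $z$ this leaves at most $7$ values of $j$. Therefore
\[
\sum_{j<k}P\bigl\{\min_z\|V'-2^jc_z\|>\eta\sqrt d\bigr\}
\ge\frac{3k}4-7m(9\eta)^d\ge\frac k2 .
\]
So (\ref{eq:far}) is at least $\theta k\eta^2d/(6n)\gtrsim\gamma\beta$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{th:keep}]
It remains to show $\Keep\lesssim\Psi$. For $\beta\le1/200$ this is Lemma
\ref{lem:scales}. If $\rho=1$, an erasure channel with $I(X;Y)=\beta$ gives
$\Keep\le\beta\le3\Psi$, by (\ref{eq:psi}).

So let $\beta>1/200$ and $\rho<1$. Then $N\le7$, and
$\ln m\le N\ln(1+m/N)\le7\rho n$. Put $y=\rho e^\beta$ and $h=\ln n-\beta\ge0$,
so that $e^h=\rho n/y$. Since $e^\beta\lesssim e^\beta-1$, it suffices to prove
$\Keep\lesssim\sigma\ln(1+y/\sigma)$. Let $X$ be uniform.

If $y\le\sigma$, use the list channel with $s=\lfloor e^h\rfloor$. It has
$I(X;Y)\ge\beta$ and $I_m(X;Y)\le14y\lesssim\sigma\ln(1+y/\sigma)$.

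If $y>\sigma$, then $\rho n/\sigma>e^h\ge1$. Put $s=\lceil\rho n/\sigma\rceil$,
so that $s\ge2$ and $0<\ln s-h\le\ln(2y/\sigma)$. Mix the list channel of
length $s$, with weight $h/\ln s$, and the noiseless channel. Then
$I(X;Y)\ge\ln n-h=\beta$. Since $s\ge\rho n/\ln n$, we have
$\ln(e+\rho n/\ln n)\le3\ln s$, that is, $\ln n/\ln s\le3\sigma$. Consequently
\[
I_m(X;Y)\le\Bigl(1-\frac h{\ln s}\Bigr)\ln n+\frac{\ln m}s
\le3\sigma\ln\frac{2y}\sigma+7\sigma
\lesssim\sigma\ln\Bigl(1+\frac y\sigma\Bigr).
\]
\end{IEEEproof}

\medskip
For Theorem \ref{th:loss} we need a fine covering. We use a grid in the square
roots of the probabilities, a familiar device in divergence covering (see,
e.g., \cite{TP}). Rounding all coordinates upwards, without normalizing, keeps
the constants free of $n$.

\begin{lemma}\label{lem:cover}
Let $r>0$ and $0<\eta\le1$. There is a set of at most $(70/\eta)^d$ positive
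vectors such that every probability vector $w$ with $\|\sqrt w-\sqrt p\|\le r$
satisfies $D(w\|q)\le8\eta^2r^2$ for some $q$ in the set.
\end{lemma}
\begin{IEEEproof}
Put $t=\eta r/\sqrt d$, $k_x=\lfloor\sqrt{w_x}/t\rfloor$ and
$q_x=t^2(k_x+1)^2$. By (\ref{eq:phi}), $D(w\|q)\le4nt^2\le8\eta^2r^2$.

To count the vectors $k$, fix the position $x_0$ of a largest entry of $w$. The
other $d$ entries of $k$ label a cube of side $t$ that meets a fixed ball of
radius $r$. This cube lies in the concentric ball of radius $2r$, so by volume
there are at most $(2\sqrt{2\pi e}/\eta)^d$ choices. If $w$ and $w'$ share
$x_0$ and these $d$ entries, then
\[
|w_{x_0}-w'_{x_0}|\le t\sum_x\bigl(\sqrt{w_x}+\sqrt{w'_x}\bigr)\le2t\sqrt n .
\]
Both $w_{x_0}$ and $w'_{x_0}$ are at least $1/n$, so their square roots differ
by at most $tn$. This leaves at most $n+2$ values for $k_{x_0}$. Finally,
$n(n+2)\le8^d$ and $16\sqrt{2\pi e}<70$.
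\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{th:loss}]
\emph{Upper bound.} Let $I(X;Y)\le\beta$, and put $\eta=420\sqrt\gamma$.

Suppose first that $\eta\le1$, which forces $m\ge N$. Take the union of the
sets of Lemma \ref{lem:cover} for $r^2=2\Delta$, $\Delta\in\LL$. It has at most
$3N\,6^{-d}(1+m/N)\le m$ elements. Let $\Delta(w)$ be the least $\Delta\in\LL$
with $\|\sqrt w-\sqrt p\|^2\le2\Delta$. Then $\Delta(w)\le1$ and
$\Delta(w)\le D(w\|p)+\beta/2$. By (\ref{eq:code}), the loss is at most
\[
16\eta^2\,\E\Delta(W)\lesssim\gamma\min\{\beta,1\}
\le\min\Bigl\{\gamma\beta,\ \ln\frac1{1-\gamma}\Bigr\}.
\]

Suppose now that $\eta>1$, so that $\gamma\gtrsim1$. The loss is at most
$\beta\lesssim\gamma\beta$. For the other bound, split the most likely value of
$X$ into two halves, and apply Theorem \ref{th:water} to the resulting $n+1$
values. We have $m^2\le e^{1/\lambda_m}$. By Jensen's inequality, the sum in
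that theorem is at most $\ln(1+(n+1)\lambda_m)\le\ln(1+n/\ln m)$. On the other
hand, $1-\gamma\le2\ln(1+m)/d\le7(\ln m)/n$. Hence
\[
\ln\frac1{1-\gamma}\ge\max\Bigl\{\gamma,\ \ln\frac n{7\ln m}\Bigr\}
\gtrsim\ln\Bigl(1+\frac n{\ln m}\Bigr).
\]

\emph{Lower bound.} For $\beta\le1/200$ use Lemma \ref{lem:scales}. Let
$\beta>1/200$. Since $\gamma$ does not increase with $\beta$, the same lemma at
$1/200$ gives $\Loss\gtrsim\gamma$. Put $s=\lceil\ln m\rceil\le2\ln m$. As
$N\le7$,
\[
\frac1{1-\gamma}\le1+\frac d{2\ln(1+m/N)}\le1+\frac{8n}s .
\]
If $n\le e^2s$, this gives $\ln\frac1{1-\gamma}\lesssim\gamma$, and we are
done. Otherwise, the list channel of length $s$ has information
$I\ge\ln(n/s)\ge2$, of which at most $1$ can be kept. Mix it, with weight
$\min\{1,\beta/I\}$, and a channel with constant output. The mixture has
information $\min\{\beta,I\}$ and loses at least half of it. This suffices,
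because $I\gtrsim\ln(1+8n/s)\ge\ln\frac1{1-\gamma}$.
\end{IEEEproof}

\medskip
Only Theorem \ref{th:water} is left; its proof does not use Theorem
\ref{th:loss}. For $\lambda>0$ define
\[
R(\lambda)=\frac12\sum_{x\ge2}\ln\Bigl(1+\frac{p_x}\lambda\Bigr),\qquad
\Phi(\lambda)=\sum_{x\ge2}p_x\ln\Bigl(1+\frac\lambda{p_x}\Bigr),\qquad
K(\lambda)=\sum_{x\ge1}\frac{p_x}{p_x+\lambda}.
\]
Thus $R(\lambda_m)=\ln m$. Since $p_1\le1/2$ is the largest mass, the terms
with $x\ge2$ make up at least half of $K(\lambda)$. Therefore
\begin{equation}\label{eq:K}
\lambda K(\lambda)\le2\Phi(\lambda),\qquad
-\lambda R'(\lambda)\ge K(\lambda)/4 .
\end{equation}

\begin{lemma}\label{lem:water}
There is a universal constant $C$ such that, for $0<\lambda\le1$ and every $Y$,
some set of at most $\exp(R(\lambda)+CK(\lambda))$ positive vectors $q$
satisfies $\E\min_qD(W\|q)\lesssim\Phi(\lambda)$.
\end{lemma}
\begin{IEEEproof}
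Write $K=K(\lambda)$, so that $1/2\le K\le1/\lambda$. Let
$B=\{x:p_x\ge\lambda\}$ and let $S$ be its complement. Then $|B|\le2K$ and
$p(S)\le2\lambda K$. For a probability vector $w$, let $t=t(w)$ be the least
element of $\{1,2,4,\dots\}$ with $\sum_xw_x/(p_x+\lambda)\le tK$. Then
\begin{equation}\label{eq:t}
\E\,t(W)\le3,\qquad t\lambda K\le2,\qquad w(S)\le2t\lambda K .
\end{equation}
We define the codeword $q$ of $w$ separately on $S$ and on $B$.

\emph{The coordinates in $S$.} Draw, once for all $w$, $M=\lceil e^K\rceil$
independent vectors $\xi^1,\dots,\xi^M$, each with independent standard
exponential entries indexed by $S$. Choose the index $i$ that maximizes
$T_i=\min_{x\in S}\xi^i_x/w_x$, and put $q_x=tp_x\xi^i_x$. (If $w(S)=0$, take
$i=1$; then (\ref{eq:small}) below is immediate.)

The variable $F=w(S)\max_iT_i$ is the maximum of $M$ independent standard
exponentials, so $\E F\lesssim K$. For $0<u\le1/2$,
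\[
P\{F\le u\ln M\}=(1-M^{-u})^M\le u\,(\ln M)(1-M^{-1/2})^{M-1}\lesssim u,
\]
and hence $\E\ln^+(2K/F)\lesssim1$. By (\ref{eq:t}) we have
$w_x/q_x\le(\lambda/p_x)(2K/F)$. By the memoryless property, given
$T_1,\dots,T_M$, each $\xi^i_x-T_iw_x$ has mean at most $1$. Thus
$\E\sum_{x\in S}q_x\le tp(S)+t\lambda\E F$. Altogether, averaging over the
vectors $\xi^i$,
\begin{equation}\label{eq:small}
\E\sum_{x\in S}\phi(w_x,q_x)\le\sum_{x\in S}w_x\ln\frac\lambda{p_x}
+O(t\lambda K).
\end{equation}

\emph{The coordinates in $B$.} Put $r=(t\lambda)^{-1/2}$,
$k_x=\lfloor r\sqrt{w_x}\rfloor$ and $q_x=(k_x+1)^2/r^2$. By (\ref{eq:phi}),
these coordinates contribute at most $8t\lambda K$ to $D(w\|q)$. Now average
over $W$, and use (\ref{eq:K}), (\ref{eq:t}) and (\ref{eq:small}). For some
choice of the vectors $\xi^i$, we get $\E D(W\|q)\lesssim\Phi(\lambda)$.

\emph{The number of codewords.} Fix $t$, and let $n_t$ be the number of vectors
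$(k_x)_{x\in B}$ that occur. Put $a_x=\lambda/p_x+t\lambda$ and
$z_x=1+a_x^{-1/2}$. Then $\sum_{k\ge0}e^{-a_xk^2}\le z_x\le1+r$, and
\begin{equation}\label{eq:ellip}
\sum_{x\in B}a_xk_x^2\le\sum_{x\in B}a_xr^2w_x\le2K+1\le4K .
\end{equation}
Hence, for each $B'\subseteq B$, the vector $(k_x)_{x\in B'}$ takes at most
$e^{4K}\prod_{x\in B'}z_x$ values. We claim that
\begin{equation}\label{eq:count}
n_t\le e^{O(K)}\prod_{x\in B\setminus\{1\}}z_x .
\end{equation}
This is clear if $B$ is empty, or if $r^2\le8K$. Otherwise
$w(S)\le2K/r^2\le1/4$, so some $x_0\in B$ has $w_{x_0}\ge1/(4K)$. Fix $x_0$ and
the other entries of $k$. As in Lemma \ref{lem:cover}, they determine $w_{x_0}$
within $2\sqrt{|B|}/r+2K/r^2\lesssim\sqrt K/r$. This leaves $O(K)$ values for
$k_{x_0}$. Moreover, (\ref{eq:ellip}) gives $a_{x_0}^{-1/2}\ge r/(4K)$, so
$z_1\le4Kz_{x_0}$. Taking $B'=B\setminus\{x_0\}$ and summing over $x_0$ proves
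(\ref{eq:count}).

Next,
\[
z_x^2\le2\Bigl(1+\frac1{a_x}\Bigr)
\le2\Bigl(1+\frac{p_x}\lambda\Bigr)\frac{1+t\lambda}{1+tp_x}.
\]
By (\ref{eq:t}), $(1+t\lambda)^{|B|}\le e^4$ and $tp(S)\le4$. Since
$p_1\le1/2$, we get
\[
\prod_{x\in B\setminus\{1\}}(1+tp_x)\ge\max\{1,\ t/2-3\}\ge t/8 .
\]
Therefore $n_t\le t^{-1/2}e^{R(\lambda)+O(K)}$. The number of codewords is at
most $M\sum_tn_t$, and the sum over $t=1,2,4,\dots$ is geometric.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{th:water}]
\emph{Upper bound.} Put $\lambda=e^{4C}\lambda_m$, with $C$ from Lemma
\ref{lem:water}. By concavity, $\Phi(\lambda)\le e^{4C}\Phi(\lambda_m)$. If
$\lambda>1$, the loss is at most
$H(X)\le2\sum_{x\ge2}p_x\ln(1/p_x)\le2\Phi(\lambda)$. If $\lambda\le1$, then
(\ref{eq:K}) and the monotonicity of $K$ give
$R(\lambda)+CK(\lambda)\le R(\lambda_m)=\ln m$. So Lemma \ref{lem:water} and
(\ref{eq:code}) apply.

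\emph{Lower bound.} Write $\lambda=\lambda_m$. Let
$S=\{x\ge2:p_x\le\lambda/8\}$, and let $\{1,\dots,b\}$ be its complement. Let
$U=(U_1,\dots,U_{b-1})$ be uniform on $[-\frac14,\frac14]^{b-1}$. For $x\le b$
put
\[
W_x=p_x+p_{x+1}U_x-p_xU_{x-1},
\]
omitting the terms with $U_0$ and $U_b$. The perturbations sum to zero, and
$|W_x-p_x|\le p_x/2$. On $S$, let $W$ be $p(S)$ times the empirical
distribution of $s=\lceil p(S)/\lambda\rceil$ independent samples from $p$
conditioned on $S$, drawn independently of $U$. Let $Y$ consist of $U$ and the
samples.

Let $Z=f(Y)$ take at most $m$ values. Let $R_1$ and $R_2$ be the mutual
informations of $Z$ with $U$ and with the samples. By independence,
$R_1+R_2\le\ln m$. Split the loss in (\ref{eq:cent}) as $L_1+L_2$, according to
whether $x\le b$ or $x\in S$. Both parts are nonnegative. By Lemma
\ref{lem:list} and the inequality
$p(S)\ln(s\lambda/p(S))\le s\lambda-p(S)\le\lambda$,
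\begin{equation}\label{eq:L2}
L_2+\lambda R_2\ge\sum_{x\in S}p_x\ln\frac\lambda{p_x}-\lambda .
\end{equation}
This also holds, trivially, if $S$ is empty.

For $L_1$, let $\varepsilon_x=\E(W_x-\E[W_x|Z])^2$. By (\ref{eq:phi}),
$L_1\ge\sum_{x=2}^b\varepsilon_x/(3p_x)$. The vector $(W_2,\dots,W_b)$ is a
triangular affine image of $U$, and its differential entropy is
$\sum_{x=2}^b\ln(p_x/2)$. Gaussians maximize entropy for given variances
\cite{CT}, so $R_1\ge\frac12\sum_{x=2}^b\ln(p_x^2/(8\pi e\,\varepsilon_x))$.
Put $A=108\pi e^4$. Minimizing over each $\varepsilon_x$, and using
$1+p_x/\lambda\le9p_x/\lambda$, we find
\begin{equation}\label{eq:L1}
AL_1+\lambda R_1\ge\frac\lambda2\sum_{x=2}^b\ln\frac{Ap_x}{12\pi\lambda}
\ge2\lambda(b-1)+\frac\lambda2\sum_{x=2}^b\ln\Bigl(1+\frac{p_x}\lambda\Bigr).
\end{equation}
Add (\ref{eq:L2}) and (\ref{eq:L1}). Since $R_1+R_2\le R(\lambda)$ and
$\lambda\ln(1+p_x/\lambda)\le p_x$, we obtain
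\[
A(L_1+L_2)\ge2\lambda(b-1)-\lambda
+\sum_{x\in S}p_x\Bigl(\ln\frac\lambda{p_x}-\frac12\Bigr)
\ge\lambda(b-1)+\sum_{x\in S}p_x\Bigl(\ln\frac\lambda{p_x}-\frac32\Bigr).
\]
The last step is clear if $b\ge2$. If $b=1$, it follows from
$p(S)/\lambda\ge2\ln m>1$. Finally, $\lambda\ge p_x\ln(1+\lambda/p_x)$ for all
$x$, and $\ln u-\frac32\ge\frac14\ln(1+u)$ for $u\ge8$. Hence
$L_1+L_2\ge\Phi(\lambda_m)/(4A)$.
\end{IEEEproof}

\end{document}
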